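# A Wronskian proof of the superintegrability of the Post–Winternitz system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the deformed Coulomb system of Post and Winternitz is superintegrable for every rational index $k$. After a change of time, the second derivative acts triangularly on the powers of $1/r$ and on the powers of $\cos k\phi$. For rational $k$ the two diagonals share a nonzero entry, and the Wronskian of two corresponding eigenfunctions is the extra integral. It is polynomial in the momenta by construction. The same idea proves quantum superintegrability without special functions.

## 1. The theorem and its earlier proofs

The system of [1] is

$$
H=p_r^2+\frac{L}{r^2}-\frac Qr,\qquad L=p_\phi^2+F(\phi),
$$

$$
F=\frac{\alpha k^2}{4\cos^2(k\phi/2)}+\frac{\beta k^2}{4\sin^2(k\phi/2)}=\frac{a+b\cos k\phi}{\sin^2k\phi},
$$

where $a=k^2(\alpha+\beta)/2$ and $b=k^2(\beta-\alpha)/2$. Since $F$ is even in $k$, we take $k>0$. We work on the sector $r>0$, $0<\phi<\pi/k$; the proofs are the same between any two consecutive zeros of $\sin k\phi$. Our convention is $\dot f=\{f,H\}$. Clearly $\{L,H\}=0$.

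**Theorem 1 (Post–Winternitz).** *Let $k=c/d$ with $c,d$ positive integers, and let $Q,\alpha,\beta$ be any real numbers. Then $H$ has an integral $J$, a real polynomial of degree $2(c+d)-1$ in the momenta, such that $dH,dL,dJ$ are linearly independent on a dense open set.*

### Earlier proofs

Post and Winternitz start from the integrals of the Tremblay–Turbiner–Winternitz (TTW) oscillator [2] found by Kalnins, Miller and Pogosyan [3]. They expand these in Chebyshev polynomials and transfer them by coupling constant metamorphosis. Action–angle proofs were given by Gonera [4] for TTW and by Hakobyan et al. [5] for both systems. Chanu, Degiovanni and Rastelli [6] obtain a real operator formula for the integral by combining their theory of extended Hamiltonians with the metamorphosis.

The simplest proof I know of is Rañada's complex factorization [7]. In our normalization, one introduces

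$$
M=\sqrt L\,p_r+i\Big(\frac Q2-\frac Lr\Big),\qquad
N=\frac b2+L\cos k\phi+i\sqrt L\,p_\phi\sin k\phi,
$$

computes their brackets with $H$, and concludes that $M^c\bar N^d$ is conserved. To reach Theorem 1, one must then remove $\sqrt L$ by a parity argument and prove independence. Kalnins and Miller [8] carry out these steps for TTW. By a further divisibility argument they lower the degree to $2(c+d)-2$.

The general quantum case was left open in [1]. Kalnins, Kress and Miller [9] settled it using recurrences for hypergeometric functions, a parity argument, and a canonical form that turns identities on eigenfunctions into operator identities. Recent work also proceeds through ladder and shift operators [10].

### What is new

The theorems below are known, and I do not claim new integrals. The contribution is the proof, which is simpler in three specific ways.

1. **There are no auxiliary functions to find and verify.** In place of $M$ and $N$ we use the definitions of $H$ and $L$, read as two quadratic polynomials. Only their leading coefficients matter.
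2. **There is no polynomiality step.** No square root or complex function is introduced, so none has to be removed. The integral of degree $2(c+d)-2$ also needs no division.
3. **One argument serves both classical and quantum mechanics.** The quantum version uses no wave functions or ladder operators.

The substitution $u=1/r$ and the change of time are the classical ones of Binet. Pairs of quadratics with suitably related leading coefficients appear in Tsiganov's approach through addition theorems [11], and an oscillator equation for an angular function is the starting point of [6].

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are complements. None of the cited results is used.

## 2. Proof of Theorem 1

Write $f'=Df=\tfrac12r^2\{f,H\}$. This is a derivation, and $f$ is an integral exactly when $f'=0$. In particular $H'=L'=0$.

**The integral.** Put $u=1/r$ and $v=\cos k\phi$. Then $u'=-p_r$ and $v'=-kp_\phi\sin k\phi$, so the definitions of $H$ and $L$ read

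$$
u'^2=-Lu^2+Qu+H,\qquad v'^2=k^2(-Lv^2-bv+L-a). \tag{1}
$$

Differentiate, and cancel $u'$ and $v'$, which are nonzero on a dense set:

$$
u''=-Lu+Q/2,\qquad v''=-k^2(Lv+b/2). \tag{2}
$$

By the chain rule, with coefficients in $\mathbb R[H,L]$,

$$
(u^n)''=-n^2L\,u^n+\text{lower powers of }u,\qquad
(v^n)''=-k^2n^2L\,v^n+\text{lower powers of }v. \tag{3}
$$

So $D^2+n^2L$ takes polynomials in $u$ of degree $\le n$ to polynomials of degree $\le n-1$. Applying these commuting operators to $u^c$ for $n=c,\dots,1$ leaves a polynomial in $H,L$, which $D$ kills. The same holds for $v^d$ and the operators $D^2+k^2n^2L$. Hence, if

$$
A=\prod_{n=1}^{c-1}(D^2+n^2L)\,u^c,\qquad
B=\prod_{n=1}^{d-1}(D^2+k^2n^2L)\,v^d, \tag{4}
$$

then $U=A'$ and $V=B'$ satisfy

$$
U''=-c^2L\,U,\qquad V''=-k^2d^2L\,V=-c^2L\,V. \tag{5}
$$

These are the same equation, so the Wronskian

$$
\boxed{J=UV'-U'V}
$$

satisfies $J'=0$. Since $D$ preserves polynomials in the momenta and raises their degree by at most one, $J$ is a polynomial of degree at most $2(c+d)-1$.

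**Independence.** Where $p_rp_\phi\ne0$, the functions $u,v,L,H$ are local coordinates, since their Jacobian with respect to $r,\phi,p_\phi,p_r$ is triangular with nonzero diagonal. By (3), each factor in (4) multiplies the leading coefficient by a nonzero multiple of $L$. Thus $A$ and $B$ have degrees exactly $c$ in $u$ and $d$ in $v$, and $UV=u'v'A_uB_v\not\equiv0$.

The derivation $\frac12\{\cdot,L\}$ kills functions of $(r,p_r,L)$, such as $U$ and $U'$. It agrees with $D$ on functions of $(\phi,p_\phi)$, such as $V$ and $V'$. Therefore

$$
\tfrac12\{J,L\}=UV''-U'V'=-c^2L\,UV-U'V'.
$$

The first term on the right is nonzero and odd in $p_r$. The second is even in $p_r$, because $U'=A''$ is a polynomial in $u,H,L$. So $\{J,L\}\not\equiv0$.

By analyticity, $p_rp_\phi\{J,L\}\ne0$ on a dense open set. There $dH$ and $dL$ are independent and vanish on the Hamiltonian vector field of $L$, while $dJ$ does not. Hence the three differentials are independent.

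Finally, the part of $J$ of degree $2(c+d)-1$ is the function $J$ for $Q=\alpha=\beta=0$. We have just shown that this is nonzero, so the degree is exact. ∎

## 3. Closed orbits and an integral of lower degree

The periodicity statement of [1] follows directly from (2).

**Proposition 2.** *For rational $k$, every trajectory that stays in a compact subset of phase space is periodic or stationary. If $\alpha,\beta>0$, as assumed for this statement in [1], this covers every trajectory on which $r$ is bounded.*

*Proof.* On such a trajectory the time $\tau$ defined by $d\tau=2\,dt/r^2$ runs over all of $\mathbb R$, and $D=d/d\tau$. If $L\le0$, the bounded solutions of (2) are constant. If $L>0$, both $u$ and $v$ have $2\pi d/\sqrt L$ as a period. Since $u,v,u',v'$ determine the point of phase space, the first claim follows.

If $\alpha,\beta>0$, then $F$ is positive and tends to infinity at both walls. So $L>0$, $p_\phi$ is bounded, and $\phi$ stays away from the walls. Conservation of $H$ then keeps $r$ away from $0$ and bounds $p_r$. ∎

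**Proposition 3.** *With $A,B$ as in (4),*

$$
I=A''B-A'B'+AB''+c^2L\,AB \tag{6}
$$

*is an integral of degree $2(c+d)-2$, and $\{L,I\}=2J$. The functions $H,L,I$ are functionally independent.*

*Proof.* By (5),

$$
I'=(A'''+c^2LA')B+A(B'''+c^2LB')=0,
$$

$$
\tfrac12\{I,L\}=A''B'-A'B''+A(B'''+c^2LB')=-J\not\equiv0.
$$

Independence and the degree follow as for $J$. ∎

For $k=1$ we have $A=1/r$ and $B=\cos\phi$, and (6) is a deformed Runge–Lenz component:

$$
I=\Big(\frac Q2-\frac Lr\Big)\cos\phi-p_rp_\phi\sin\phi-\frac b{2r}.
$$

**Remark.** The TTW system is $H=p_\rho^2+\omega^2\rho^2+L/\rho^2$, with $L=p_\vartheta^2+\alpha k^2\sec^2k\vartheta+\beta k^2\csc^2k\vartheta$. Take $D=\frac14\rho^2\{\cdot,H\}$, $u=\rho^{-2}$ and $v=\cos2k\vartheta$. Then

$$
u'^2=-Lu^2+Hu-\omega^2,\qquad v'^2=k^2(-Lv^2-4bv+L-4a).
$$

The leading coefficients are those of (1), so the proofs of Theorem 1 and Proposition 3 apply, with $\frac14\{\cdot,L\}$ in place of $\frac12\{\cdot,L\}$. For integer $k$, formula (6) gives an integral of degree $2k$. Its existence was conjectured in [1, 2] and proved in [8].

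## 4. The quantum system

Put $\theta=r\partial_r$ and

$$
\hat L=-\partial_\phi^2+F,\qquad
\hat H=-\Delta+\frac F{r^2}-\frac Qr=\frac1{r^2}(\hat L-\theta^2-Qr).
$$

**Theorem 4.** *For $k=c/d$ and any real $Q,\alpha,\beta$, there is a differential operator $\hat I$ of order $2(c+d)-2$ that commutes with $\hat H$. The operators $\hat H,\hat L,\hat I$ are algebraically independent, in the sense that the monomials $\hat H^j\hat L^m\hat I^n$ are linearly independent.*

*Proof.* Regard functions as multiplication operators. Define four linear maps on the space of differential operators $T$:

$$
hT=T\hat H,\qquad \ell T=T\hat L,\qquad YT=[\hat L,T],
$$

$$
XT=YT-r^2[\hat H,T]=(\theta^2+Qr)T+r^2T\hat H-T\hat L.
$$

These maps commute with one another, because $\hat L$ commutes with $\hat H$ and with $r^2$. Moreover, $X$ commutes with left multiplication by functions of $\phi$, and $Y$ with left multiplication by functions of $r$. We have $X1=Y1=0$, and we seek a solution of $(X-Y)\hat I=0$.

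**Triangularity.** Put $P_\nu(t)=(t-\nu^2)^2-4\nu^2\ell$. The analogue of (3) is that, for $n\ge1$,

$$
P_n(X)u^n\in\sum_{j=0}^{n-1}\mathcal R\,u^j,\qquad
P_{kn}(Y)v^n\in\sum_{j=0}^{n-1}\mathcal R\,v^j, \tag{7}
$$

where $\mathcal R=\mathbb R[X,Y,h,\ell]$.

For the first statement, use $\theta u^n=u^n(\theta-n)$ and $\hat L=\theta^2+Qr+r^2\hat H$ to obtain

$$
(X-n^2)u^n=-2n\,u^n\theta,\qquad
(X-n^2)(u^n\theta)=-u^n(2n\theta^2+Qr+2r^2\hat H).
$$

Eliminating $\theta^2$ gives

$$
P_n(X)u^n=-2n(2n-1)Q\,u^{n-1}-4n(n-1)\,h\,u^{n-2}.
$$

For the second, let $g=g(\phi)$, and let subscripts count $\phi$-derivatives. Then

$$
Yg=-g_2-2g_1\partial_\phi,\qquad
Y(g_1\partial_\phi)=-g_3\partial_\phi-2g_2\partial_\phi^2-F_1g_1.
$$

Substituting $2g_3\partial_\phi=-Yg_2-g_4$ and $\partial_\phi^2=F-\hat L$ gives

$$
Y^2g+2Yg_2+g_4+4\ell g_2=4Fg_2+2F_1g_1. \tag{8}
$$

Take $g=v^n$, so that $g_2=-k^2n^2v^n+k^2n(n-1)v^{n-2}$. The left side of (8) is $P_{kn}(Y)v^n$ plus lower terms of the kind allowed in (7). Since $Fg_1^2=k^2n^2v^{2n-2}(a+bv)$, the right side is

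$$
\frac{2(Fg_1^2)_1}{g_1}=2nk^2\big((2n-1)b\,v^{n-1}+(2n-2)a\,v^{n-2}\big).
$$

This proves (7).

**The integral.** As in Section 2, descending through the degrees gives

$$
XP_1(X)P_2(X)\cdots P_c(X)\,u^c=0,\qquad
YP_k(Y)P_{2k}(Y)\cdots P_{dk}(Y)\,v^d=0.
$$

By the rules for left multiplication, both products of maps also kill $u^cv^d$. Since $dk=c$, the operator

$$
G=\prod_{n=1}^{c-1}P_n(X)\prod_{n=1}^{d-1}P_{kn}(Y)\,(u^cv^d)
$$

satisfies $XP_c(X)G=YP_c(Y)G=0$. Subtract these equations and factor out $X-Y$. The result is $(X-Y)\hat I=0$, where

$$
\hat I=\big(X^2+XY+Y^2-2c^2(X+Y)+c^4-4c^2\ell\big)G.
$$

Thus $[\hat H,\hat I]=0$.

**Order and independence.** The maps $X,Y$ raise the order by at most one, and $\ell$ raises it by two. So $\hat I$ has order at most $2(c+d)-2$.

Take principal symbols, with $\partial\mapsto ip$. For the rest of the proof, all classical objects are those for $Q=\alpha=\beta=0$. The symbols of $\hat H,\hat L$ are $H,L$. If $T$ has symbol $s$, then $[\hat H,T]$ and $[\hat L,T]$ have symbols $-i\{s,H\}$ and $-i\{s,L\}$ in the next order. Hence, on a symbol $f(r,p_r,L)\,g(\phi,p_\phi)$,

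$$
X:fg\mapsto2i\,f'g,\qquad Y:fg\mapsto-2i\,fg',\qquad \ell:fg\mapsto Lfg.
$$

Comparing with (4) and (6), the symbol of $G$ is $(-4)^{c+d-2}AB$, and that of $\hat I$ is $(-4)^{c+d-1}I$.

By Proposition 3, the symbols of $\hat H,\hat L,\hat I$ are functionally independent. In particular, the order of $\hat I$ is exactly $2(c+d)-2$. The terms of highest order in a nontrivial linear relation among the $\hat H^j\hat L^m\hat I^n$ would give a polynomial relation among these symbols, which is impossible. ∎
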